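\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\bB}{{\mathbb B}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cU}{{\cal U}}
\newcommand{\ncpolk}{\bC \langle X_1, \ldots , X_k \rangle}
\newcommand{\hx}{\widehat{x}}
\newcommand{\hy}{\widehat{y}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\oh}{\mathrm{oh}}
\newcommand{\gap}{\par\bigskip}
\newcommand{\newsec}[2]{\gap\setcounter{section}{#1}\setcounter{equation}{0}
\begin{center}{\large\bf\boldmath #1. #2}\end{center}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\boldmath $\eta$-series and a strong Boolean Bercovici--Pata \\
theorem for bounded $k$-tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}
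\maketitle

\begin{abstract}
Belinschi and Nica proved that free and Boolean convolution powers of
distributions of bounded $k$-tuples converge in moments simultaneously,
with limits related by a bijection $\bB$. We determine what happens to
operator norms. Let $s_N$ and $b_N$ be the free and the Boolean row sums
of a bounded infinitesimal array, with limit distributions $\bB(\mu)$ and
$\mu$. We prove that, for every non-commutative polynomial $P$,
\[
\limsup_N \|P(s_N)\| = \|P(y\otimes 1+\Pi\otimes u)\|, \qquad
\limsup_N \|P(b_N)\| = \|P(x\oplus u)\| .
\]
Here $x$ is the GNS model of $\mu$, $y$ is the Fock space model of
$\bB(\mu)$, $\Pi$ is the vacuum projection, and $u$ records the asymptotic
norms of the summands. This yields a necessary and sufficient condition
for strong convergence, for every limit and with no assumption of
traciality. The free--Boolean equivalence holds for strong convergence of
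the associated random walks, while at a single time it fails in both
directions. For a standard semicircular limit the exact condition is
$\|\sum_i u_i\otimes\overline{u_i}\|\leq 1$. The proofs rest on a global
form of the identity $R_{\bB(\mu)}=\eta_\mu$ and on an operator norm
coupling, whose constant is optimal for identically distributed summands.
\end{abstract}

\newsec{1}{Introduction}

Limit theorems for free and for Boolean independent summands come in
pairs. This was discovered by Bercovici and Pata \cite{BP99} for
probability measures on $\bR$, and was carried over to several
non-commuting variables by Belinschi and Nica \cite{BN08}. Let $\cD_c(k)$
be the set of joint distributions $\mu:\ncpolk\to\bC$ of selfadjoint
$k$-tuples in $C^*$-probability spaces. Free convolution $\boxplus$ is
linearized by the $R$-transform, and Boolean convolution $\uplus$ by the
series $\eta_\mu=M_\mu/(1+M_\mu)$, where $M_\mu$ is the moment series.
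According to Theorems 1 and 1' of \cite{BN08}, the equation
\begin{equation} \label{eq:B}
R_{\bB(\mu)}=\eta_\mu
\end{equation}
defines a bijection from $\cD_c(k)$ onto its $\boxplus$-infinitely
divisible elements, and for positive integers $p_1<p_2<\cdots$ one has
\begin{equation} \label{eq:BP}
\mu_N^{\uplus p_N}\to\mu \mbox{ in moments}
\quad\Longleftrightarrow\quad
\mu_N^{\boxplus p_N}\to\bB(\mu) \mbox{ in moments}.
\end{equation}

Convergence in moments gives no upper bounds on norms or spectra. The mode
of convergence which does is {\em strong convergence}: $w_N\to w$ strongly
if the distributions converge in moments and $\|P(w_N)\|\to\|P(w)\|$ for
every $P\in\ncpolk$. In this paper we find the exact form which
(\ref{eq:BP}) takes for strong convergence, for all limits $\mu$ and for
summands which need not be identically distributed.

We first name the operators involved. A {\em tuple} will be a $k$-tuple of
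bounded selfadjoint operators. We write $w\preceq w'$ if
$\|P(w)\|\leq\|P(w')\|$ for all $P$, and $w\approx w'$ if equality holds for
all $P$. The GNS construction realizes $\mu\in\cD_c(k)$ on a space
$\bC\Omega\oplus\cH$, by a tuple $x^\mu$ with components
\begin{equation} \label{eq:x}
x_i^\mu=\begin{pmatrix}\alpha_i&\xi_i^*\\ \xi_i&T_i\end{pmatrix},
\qquad \alpha_i\in\bR,\ \ \xi_i\in\cH,\ \ T_i=T_i^*\in B(\cH).
\end{equation}
We call $(\alpha,\xi,T)$ the {\em triple of $\mu$}, and we put
$J^\mu=0\oplus T$. On the full Fock space $\cF(\cH)$, with creation
operators $\ell(\cdot)$ and gauge operators $\Lambda(\cdot)$, the tuple
\begin{equation} \label{eq:y}
y_i^\mu=\alpha_i+\ell(\xi_i)+\ell(\xi_i)^*+\Lambda(T_i)
\end{equation}
has distribution $\bB(\mu)$. Let $\Pi$ be the projection onto the vacuum,
and for an arbitrary tuple $u$ put
\[
Y_\mu(u)=(\,y_i^\mu\otimes 1+\Pi\otimes u_i\,)_{i=1}^k .
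\]
The {\em standard realizations} of $\mu$ and of $\bB(\mu)$ are
\[
\hx^\mu=x^\mu\oplus J^\mu,\qquad
\hy^\mu=Y_\mu(J^\mu)=y^\mu\oplus Y_\mu(T),
\]
with the state given by the vacuum of the first summand. They have the
same distributions and norms as the Boolean and free L\'evy processes on
Fock space at time one (Remark 2.6).

Now let $(\mu_{N,j})_{N\geq1,\,1\leq j\leq p_N}$ be an array in $\cD_c(k)$.
We call it {\em bounded} if $\sup_{N,j,i}\|x_i^{\mu_{N,j}}\|<\infty$, and
{\em infinitesimal} if $\max_{j,i}\mu_{N,j}(X_i^2)\to0$. Let $s_N$ be the sum
of the tuples $x^{\mu_{N,j}}$ in their reduced free product, and let $b_N$
be their sum on the Boolean product space (both are recalled in Remark
4.1). When the $\mu_{N,j}$ are tracial, all the norms on the free side are
determined by the distributions alone (Remark 5.8). The {\em jump tuple} of
the array is the tuple $u$, unique up to $\approx$, such that
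\begin{equation} \label{eq:u}
\|P(u)\|=\limsup_{N\to\infty}\ \max_j\|P(x^{\mu_{N,j}})\|,
\qquad\forall\,P\in\ncpolk .
\end{equation}

Finally, we evaluate $\eta$-series on matrices. For
$c=(c_1,\ldots,c_k)\in M_d(\bC)^k$ write $c^*=(c_1^*,\ldots,c_k^*)$ and
$c\cdot T=\sum_i c_i\otimes T_i$, and define $c\cdot\alpha$, $c\cdot\xi$,
$c\cdot\xi^*$ likewise. Let $\dom(\eta_\mu)$ be the set of those $c$, of
any size $d$, for which $1-c\cdot T$ is invertible. For such $c$ put
\begin{equation} \label{eq:v}
\begin{array}{c}
v_c=(1-c\cdot T)^{-1}(c\cdot\xi):\ \bC^d\to\bC^d\otimes\cH,\\[4pt]
\eta_\mu(c)=c\cdot\alpha+(c\cdot\xi^*)v_c,\qquad
\Phi_c(D)=v_c^*(D\otimes1)v_c\quad (D\in M_d(\bC)).
\end{array}
\end{equation}
For small $c$, the matrix $\eta_\mu(c)$ is the sum of the $\eta$-series at
$c$. Let $r_\mu(c)$ be the larger of the spectral radii of $\Phi_c$ and
$\Phi_{c^*}$, and let
\[
\cU_\mu=\{\,c\in\dom(\eta_\mu)\mid r_\mu(c)<1\,\}.
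\]

\gap
{\bf Theorem 1.} {\em Consider a bounded infinitesimal array in $\cD_c(k)$,
with jump tuple $u$. Suppose that the Boolean convolutions of its rows
converge in moments to $\mu\in\cD_c(k)$ or, equivalently, that the free
convolutions of its rows converge in moments to $\bB(\mu)$.

$1^o$ For every $P\in\ncpolk$ we have
\begin{align}
\|P(\hy^\mu)\|&\leq\liminf_N\|P(s_N)\|\leq\limsup_N\|P(s_N)\|
=\|P(Y_\mu(u))\|, \label{eq:free}\\
\|P(\hx^\mu)\|&\leq\liminf_N\|P(b_N)\|\leq\limsup_N\|P(b_N)\|
=\|P(x^\mu\oplus u)\|. \label{eq:bool}
\end{align}

$2^o$ $s_N\to\hy^\mu$ strongly if and only if $1-c\cdot u$ is invertible for
every $c\in\cU_\mu$.

$3^o$ $b_N\to\hx^\mu$ strongly if and only if $u\preceq\hx^\mu$.

$4^o$ One always has $J^\mu\preceq u$, and every tuple with this property
is the jump tuple of an array as above with identically distributed rows.}
\gap

Thus the limiting norms on both sides are explicit functions of the same
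pair $(\mu,u)$. Parts $1^o$ and $4^o$ also show that the standard
realizations are the smallest strong limits which can occur.

The conditions in $2^o$ and $3^o$ are different. In fact, if one replaces
convergence in moments by strong convergence in (\ref{eq:BP}), then both
implications become false, for every $k$ (Example 6.4). The equivalence is
restored when one looks at the whole random walk. For $t>0$, let
$\mu^{\uplus t}$ be the distribution with $\eta$-series $t\eta_\mu$.

\gap
{\bf Theorem 1'.} {\em Let $\mu,\mu_1,\mu_2,\ldots\in\cD_c(k)$ and let
$p_1<p_2<\cdots$ be positive integers. Let $s_N(t)$ and $b_N(t)$ be the free
and the Boolean sum of $\lfloor tp_N\rfloor$ copies of $x^{\mu_N}$. The
following are equivalent:

(1) $s_N(t)\to\hy^{\mu^{\uplus t}}$ strongly, for every $t>0$.

(2) $b_N(t)\to\hx^{\mu^{\uplus t}}$ strongly, for every $t>0$.

(3) $\mu_N^{\uplus p_N}\to\mu$ in moments, and
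$\|P(x^{\mu_N})\|\to\|P(J^\mu)\|$ for every $P$.

\noindent
When they hold, the two walks converge strongly to the corresponding
L\'evy processes, jointly at any finite set of times.}
\gap

At a single time the free sums can converge strongly under much weaker
conditions than (3). The next theorem makes this explicit. Tensor products
of operators are spatial, and $\overline{w}$ is the complex conjugate of $w$.

\gap
{\bf Theorem 2.} {\em Keep the hypotheses of Theorem 1.

$1^o$ Suppose that $\bB(\mu)$ is semicircular, with any mean and with
covariance matrix equal to the identity. Then $s_N\to\hy^\mu$ strongly if
and only if
\begin{equation} \label{eq:OH}
\Bigl\|\,\sum_{i=1}^k u_i\otimes\overline{u_i}\,\Bigr\|\leq1 .
\end{equation}

$2^o$ Let $\mu$ be any distribution whose covariance matrix
$[\,\mu(X_iX_j)-\mu(X_i)\mu(X_j)\,]$ is at least the identity. If
$\|\sum_i u_i^2\|\leq1/4$, then $s_N\to\hy^\mu$ strongly. The constant $1/4$
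is optimal for every $k$.}
\gap

Condition (\ref{eq:OH}) says that $u$ has norm at most one in the sense of
Pisier's operator Hilbert space $OH$ (see \cite{P03}, Chapter 7).

The proofs use two results which are not asymptotic. For small $c$,
Equation (\ref{eq:B}) amounts to the fact that the inverse of
$1+\eta_\mu(c)-c\cdot y^\mu$ has expectation $1$. The first result continues
this identity to a domain which accounts for {\em all} the resolvents of
$\hy^\mu$. A {\em pencil} is an expression $L=a_0-a\cdot X$, with
$a_0\in M_d(\bC)$ and $a\in M_d(\bC)^k$.

\gap
{\bf Theorem 3.} {\em Let $\mu\in\cD_c(k)$. The pencils which are invertible
at $\hy^\mu$ are exactly those of the form
\[
L=g\,\bigl(1+\eta_\mu(c)-c\cdot X\bigr),\qquad
c\in\cU_\mu,\ \ g\mbox{ an invertible matrix}.
\]
For such a pencil, the vacuum expectation of $L(y^\mu)^{-1}$ is $g^{-1}$.
Moreover, for every tuple $u$, the operator $L(Y_\mu(u))$ is invertible if
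and only if $1-c\cdot u$ is.}
\gap

The second result compares the two convolutions in operator norm. Its
bounds do not involve the norms of the summands.

\gap
{\bf Theorem 4.} {\em Let $\mu_1,\ldots,\mu_p\in\cD_c(k)$, $p\geq2$, let $s$
be the free sum of the $x^{\mu_j}$, and put
$\rho=\mu_1\uplus\cdots\uplus\mu_p$. Let $m_i=\max_j|\mu_j(X_i)|$, and let
$\sigma_i^2$ be the largest of the variances of $X_i$ under the $\mu_j$. In
each of the following cases the free product Hilbert space carries a tuple
$y'\approx\hy^\rho$, with vacuum distribution $\bB(\rho)$, which satisfies
the stated bound for all $i$.

$1^o$ If $\mu_1=\cdots=\mu_p$, then
$\|s_i-y_i'\|\leq m_i+2(\sqrt p-\sqrt{p-1}\,)\,\sigma_i$. This is optimal
for all $p\geq2$, $m_i\geq0$ and $\sigma_i>0$.

$2^o$ If at least two of the $\mu_j$ are not point masses, then
$\|s_i-y_i'\|\leq m_i+6\sigma_i$.}
\gap

In the situation of (\ref{eq:BP}), the error in $1^o$ is $O(1/p_N)$.

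Let us place these statements among earlier results. The theorems of
\cite{BN08} were extended to operator-valued distributions in \cite{BPV12}
and to monotone convolution in \cite{AW16}, for convergence in
distribution. For $k=1$, convergence of supports in the free central limit
theorem was found by Bercovici and Voiculescu \cite{BV95}, and further
sufficient conditions were given by Kargin \cite{K07}; convergence of
densities for general limits is treated in \cite{BWZ18}. The closest
predecessor of Theorem 4 is the operator norm coupling of Jekel and Liu
(\cite{JL20}, Section 8), which concerns the central limit regime. Strong
convergence is known to pass to reduced free products
\cite{S15,P16,Ha26} and to Toeplitz--Pimsner algebras \cite{GK26}. Once
Theorem 4 is available, the implication (3)$\Rightarrow$(1) of Theorem 1' is
a statement of this type. Theorems 1 and 2 also decide the case
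$u\not\approx J^\mu$, where the norms of the input do not converge to those
of the limiting model. To our knowledge no necessary and sufficient
condition was known for $k$-tuples, even for a semicircular limit.

For $k=1$ our threshold is the one familiar from outliers of deformed
random matrices \cite{BBP05,BBCF17}. Computing resolvents and norms on Fock
space goes back to Haagerup \cite{H97} and Lehner \cite{L99}, and stability
conditions akin to $r_\mu(c)<1$ are used to locate spectra of free
operators in \cite{L01} and \cite{BC19}. The reduction of strong
convergence to pencils is due to Haagerup and Thorbj{\o}rnsen \cite{HT05}.

The remaining sections are arranged as follows. Section 2 collects the
facts we need on pencils and Fock spaces. Theorem 3 is proved in Section 3
and Theorem 4 in Section 4. They are combined in Section 5 to give Theorems
1 and 1'. Section 6 contains the proof of Theorem 2 and the
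counterexamples.

\newsec{2}{Some basic operator structures}

Throughout the paper $k$ is fixed, inner products are linear in the first
variable, and $C^*(w)$ is the unital $C^*$-algebra generated by $w$. We
allow $\cH=\{0\}$, which corresponds to a point mass; the operator on the
zero space counts as invertible.

\gap
{\bf 2.1 Lemma} {\em (linearization).} We have $w\preceq w'$ if and only if
every pencil which is invertible at $w'$ is invertible at $w$.

\gap
{\bf Proof.} If $w\preceq w'$, there is a unital $*$-homomorphism
$C^*(w')\to C^*(w)$ taking $w'$ to $w$, and its matrix amplifications
preserve invertibility. For the converse, note that $A+BC$ is invertible if
and only if
$\left(\begin{smallmatrix}A&B\\-C&1\end{smallmatrix}\right)$ is. By using
this repeatedly to split monomials, one attaches to each polynomial a
pencil which is invertible at exactly the same tuples. Apply this to
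$\lambda-P^*P$ for $\lambda>\|P(w')\|^2$. It follows that no such $\lambda$
is in the spectrum of $P(w)^*P(w)$. {\bf QED}

\gap
{\bf 2.2 Remark} {\em (sequences of tuples).} Let $(w_N)$ be a norm bounded
sequence of tuples, and let $[w_N]$ be its class in
$\prod_NC^*(w_N)/\bigoplus_NC^*(w_N)$, represented faithfully on a Hilbert
space. Then $\|P([w_N])\|=\limsup_N\|P(w_N)\|$. In particular the jump tuple
(\ref{eq:u}) exists. A pencil $L$ is invertible at $[w_N]$ if and only if
the operators $L(w_N)$ are {\em uniformly invertible}, by which we mean
invertible for large $N$, with bounded inverses.

Suppose that this is the case, and that $L$ is also invertible at a tuple
$w$. For every $\varepsilon>0$ there is then one matrix polynomial $Q$ with
\begin{equation} \label{eq:approx}
\|L(w)^{-1}-Q(w)\|<\varepsilon,\qquad
\|L(w_N)^{-1}-Q(w_N)\|<\varepsilon\ \mbox{ for large }N .
\end{equation}
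Indeed, take $Q=q(L^*L)L^*$, where the polynomial $q$ approximates $1/t$ on
a compact interval of $(0,\infty)$ containing all the relevant spectra.

\gap
{\bf 2.3 Remark} {\em (review of the Fock space model).} The full Fock
space is $\cF(\cH)=\bC\Omega\oplus\bigoplus_{n\geq1}\cH^{\otimes n}$. The
operator $\ell(h)$ tensors with $h$ on the left. The operator $\Lambda(A)$
kills $\Omega$ and applies $A$ to the first factor of a tensor.

Let $(\alpha,\xi,T)$ be any data as in (\ref{eq:x}), and consider the series
\begin{equation} \label{eq:f}
f=\sum_i\alpha_iz_i+\sum_{n\geq2}\ \sum_{i_1,\ldots,i_n}
\langle T_{i_2}\cdots T_{i_{n-1}}\xi_{i_n},\xi_{i_1}\rangle\,
z_{i_1}\cdots z_{i_n}.
\end{equation}
The block matrices (\ref{eq:x}) have $\eta$-series $f$: inserting
$1=\Pi+(1-\Pi)$ between the factors of a monomial shows that their moment
series is $f+f^2+\cdots$. The operators (\ref{eq:y}) have $R$-transform $f$,
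by \cite{GSS92} (see also \cite{NS06}, Lecture 13). This is why $y^\mu$ has
distribution $\bB(\mu)$.

The cyclic subspace of $\Omega$ for the matrices (\ref{eq:x}) is
$\bC\Omega\oplus\cK$, where $\cK$ is the closed span of the vectors
$P(T)\xi_i$. So the triple of their distribution is $(\alpha,\xi,T|\cK)$. In
particular $\cK=\cH$ for the triple of a distribution $\mu$, and the triple
of $\mu^{\uplus t}$ is $(t\alpha,\sqrt t\,\xi,T)$.

\gap
{\bf 2.4 Remark} {\em (properties of $Y_\mu$).} Clearly $Y_\mu(0)=y^\mu$, and
$Y_\mu$ respects direct sums. If $u\preceq u'$ then
$Y_\mu(u)\preceq Y_\mu(u')$, since $*$-homomorphisms extend to spatial tensor
products. Splitting off the {\em last} factor of a tensor identifies
$\cF(\cH)\ominus\bC\Omega$ with $\cF(\cH)\otimes\cH$, and then
\begin{equation} \label{eq:self}
y_i^\mu=\begin{pmatrix}\alpha_i&(\Omega\otimes\xi_i)^*\\
\Omega\otimes\xi_i&Y_\mu(T)_i\end{pmatrix}.
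\end{equation}

We will recognize tuples of the form $Y_\mu(u)$ by means of the Wold
decomposition for isometries with orthogonal ranges (cf.\ \cite{Po89}).

\gap
{\bf 2.5 Lemma.} Let $(\alpha,\xi,T)$ be the triple of $\mu$, on $\cH$. Let
$\cE=\bigoplus_{n\geq0}\cE^{(n)}$ be a Hilbert space and $A$ a tuple on it.
Suppose that $W:\cH\to B(\cE)$ is linear, that
\[
W(h)^*W(h')=\langle h',h\rangle1,\qquad A_iW(h)=W(T_ih),
\]
and that each $W(h)$ maps $\cE^{(n)}$ into $\bigoplus_{m>n}\cE^{(m)}$. Then
$\cE_0=\bigcap_h\ker W(h)^*$ reduces $A$, and the tuple
$(\alpha_i+W(\xi_i)+W(\xi_i)^*+A_i)_i$ is unitarily equivalent to
$Y_\mu(A|\cE_0)$. A vector $e\in\cE_0$ corresponds to $\Omega\otimes e$.

\gap
{\bf Proof.} The closed span of the ranges of the $W(h)$ is invariant under
the selfadjoint operators $A_i$, so its complement $\cE_0$ reduces them. The
map $h_1\otimes\cdots\otimes h_n\otimes e\mapsto W(h_1)\cdots W(h_n)e$ is an
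isometry from $\cF(\cH)\otimes\cE_0$ to $\cE$. A vector orthogonal to its
range lies, for every $n$, in the closed span of the ranges of the products
$W(h_1)\cdots W(h_n)$. It therefore lies in $\bigoplus_{m\geq n}\cE^{(m)}$
for every $n$, and is zero. The resulting unitary carries $\ell(h)\otimes1$
to $W(h)$, and $\Lambda(T_i)\otimes1+\Pi\otimes(A_i|\cE_0)$ to $A_i$.
{\bf QED}

\gap
{\bf 2.6 Remark} {\em (L\'evy processes).} Consider the data
$(t\alpha,\,1_{[0,t]}\otimes\xi,\,1_{[0,t]}\otimes T)$ on
$L^2(\bR_+)\otimes\cH$. Formula (\ref{eq:y}) turns them into the free L\'evy
process $y(t)$. Formula (\ref{eq:x}) turns them into the Boolean L\'evy
process $x(t)$, to which we add a one-dimensional zero summand. Apply Lemma
2.5 to $\mu^{\uplus t}$, with $W(h)=\ell(t^{-1/2}1_{[0,t]}\otimes h)$ and
$A=\Lambda(1_{[0,t]}\otimes T)$. The tuple $A|\cE_0$ is a direct sum of
copies of $0$ and of $T$, and both occur. Hence
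$y(t)\approx\hy^{\mu^{\uplus t}}$, with the same distribution. Splitting off
$1_{[0,t]}\otimes\cH$ shows directly that
$x(t)\approx\hx^{\mu^{\uplus t}}$.

\gap
{\bf 2.7 Lemma.} If $\rho_N\to\mu$ in moments, then
$\|P(w^\mu)\|\leq\liminf_N\|P(w^{\rho_N})\|$ for every $P$, where $w$ stands
for any one of $x$, $J$, $\hy$.

\gap
{\bf Proof.} For $x$, test the norm on the vectors $Q(x)\Omega$. Next, to a
vector $h=\sum_iQ_i(T)\xi_i$ of $\cH$ associate the vector $h_N$ given by the
same expression in the triple of $\rho_N$. By (\ref{eq:f}), inner products of
such vectors are fixed linear combinations of coefficients of the
$\eta$-series, so they converge. These vectors are dense in $\cH$ and their
class is stable under $T$, which gives the claim for $J$. For $\hy$, use
finite sums of tensor products of such vectors (the empty product being
$\Omega$), in $\cF(\cH)$ and in $\cF(\cH)\otimes\cH$. Applying $P(y^\mu)$ or
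$P(Y_\mu(T))$ produces another such sum. Its squared norm is a polynomial in
the coefficients of the $\eta$-series, and this polynomial does not depend
on the distribution. {\bf QED}

\newsec{3}{$\eta$-series and resolvents}

In this section we fix $\mu$, with triple $(\alpha,\xi,T)$, and write
$y=y^\mu$, $Y=Y_\mu$. We let $\iota:\bC^d\to\bC^d\otimes\cF(\cH)$ be the map
$e\mapsto e\otimes\Omega$. Matrices multiply $k$-tuples of matrices
componentwise.

\gap
{\bf 3.1 Remark.} $1^o$ Let $\Phi$ be a positive map on $M_d(\bC)$. If
$\Phi(D)\leq\kappa D$ for a positive invertible $D$, then
$\Phi^n(D)\leq\kappa^nD$, so $\Phi$ has spectral radius at most $\kappa$.
Conversely, if the spectral radius is less than $1$, then
$D=\sum_{n\geq0}\Phi^n(1)$ satisfies $\Phi(D)=D-1\leq\kappa D$, with
$\kappa=1-\|D\|^{-1}<1$.

$2^o$ If $c\in\dom(\eta_\mu)$ and $c'=gcg^{-1}$, then
$v_{c'}=(g\otimes1)v_cg^{-1}$, and so
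\[
\Phi_{c'}(D)=(g^*)^{-1}\Phi_c(g^*Dg)g^{-1}.
\]
Thus $\Phi_c$ and $\Phi_{c'}$ are similar, and $\cU_\mu$ is invariant under
similarity.

\gap
{\bf 3.2 Lemma.} Let $L=a_0-a\cdot X$ be invertible at $y$, put
$G=\iota^*L(y)^{-1}\iota$, and let $u$ be a tuple. Then $L(Y(u))$ is
invertible if and only if $1-(Ga)\cdot u$ is, and in that case
\begin{equation} \label{eq:pert}
L(Y(u))^{-1}(\iota\otimes1)=(L(y)^{-1}\iota\otimes1)\,(1-(aG)\cdot u)^{-1}.
\end{equation}
The norm of either of $L(Y(u))^{-1}$ and $(1-(Ga)\cdot u)^{-1}$ is bounded in
terms of the norm of the other and of $\|a\cdot u\|$, $\|L(y)\|$,
$\|L(y)^{-1}\|$.

\gap
{\bf Proof.} Put $A=L(y)^{-1}\iota\otimes1$ and
$B=(a\cdot u)(\iota^*\otimes1)$. Then
\[
L(Y(u))=(L(y)\otimes1)(1-AB),\qquad BA=(aG)\cdot u .
\]
Recall that $1-AB$ is invertible if and only if $1-BA$ is, with
$(1-AB)^{-1}=1+A(1-BA)^{-1}B$. We use this once for $A,B$ and once for the
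pair $G\otimes1$, $a\cdot u$, and obtain the equivalence and the bounds.
Equation (\ref{eq:pert}) follows from $L(Y(u))A=(\iota\otimes1)(1-BA)$.
{\bf QED}

\gap
For $v:\bC^d\to\bC^d\otimes\cH$, let $\ell(v)$ be the operator
$e\otimes\zeta\mapsto(ve)\otimes\zeta$ on $\bC^d\otimes\cF(\cH)$. We also
extend $\Lambda$ entrywise to matrices over $B(\cH)$. Then
\begin{equation} \label{eq:rules}
\Lambda(M)\ell(v)=\ell(Mv),\qquad
\ell(v')^*(D\otimes1)\ell(v)=\bigl(v'^*(D\otimes1)v\bigr)\otimes1 .
\end{equation}

\gap
{\bf 3.3 Lemma.} For $c\in\dom(\eta_\mu)$ we have
$\|\ell(v_c)^n\|^2=\|\Phi_c^n(1)\|$ and
\begin{equation} \label{eq:fact}
1+\eta_\mu(c)-c\cdot y=
\bigl(1-\ell(v_{c^*})^*\bigr)\bigl(1-\Lambda(c\cdot T)\bigr)
\bigl(1-\ell(v_c)\bigr).
\end{equation}
If $c\in\cU_\mu$, this operator is invertible and its inverse has vacuum
expectation $1$.

\gap
{\bf Proof.} The norm formula follows from (\ref{eq:rules}). Put
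$\Delta=1-\Lambda(c\cdot T)$. Again by (\ref{eq:rules}),
\[
\Delta\ell(v_c)=\sum_ic_i\otimes\ell(\xi_i),\qquad
\ell(v_{c^*})^*\Delta=\sum_ic_i\otimes\ell(\xi_i)^*,
\]
and $\ell(v_{c^*})^*\Delta\ell(v_c)=(\eta_\mu(c)-c\cdot\alpha)\otimes1$.
Expanding the product gives (\ref{eq:fact}).

The operator $\Delta$ is a direct sum of an identity and of copies of
$1-c\cdot T$, so it is invertible. If $c\in\cU_\mu$, then $\ell(v_c)$ and
$\ell(v_{c^*})$ have spectral radius less than $1$, so the outer factors are
invertible too. The value of the expectation follows from
$\ell(v_{c^*})^*\iota=0$, $\Delta\iota=\iota$ and $\iota^*\ell(v_c)=0$.
{\bf QED}

\gap
{\bf 3.4 Proof of Theorem 3.} Let $L=g(1+\eta_\mu(c)-c\cdot X)$, with
$c\in\cU_\mu$. By Lemma 3.3 it is invertible at $y$, and $G=g^{-1}$. By Lemma
3.2 it is invertible at $Y(u)$ exactly when $1-c\cdot u$ is invertible. This
holds for $u=J^\mu$, so $L$ is invertible at $\hy^\mu$.

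Conversely, let $L=a_0-a\cdot X$ be invertible at $\hy^\mu=y\oplus Y(T)$. Put
$G=\iota^*L(y)^{-1}\iota$ and $c=Ga$. Lemma 3.2 shows that
$c\in\dom(\eta_\mu)$. By (\ref{eq:self}),
\[
L(y)=\begin{pmatrix}a_0-a\cdot\alpha&-(a\cdot\xi^*)(\iota^*\otimes1)\\
-(\iota\otimes1)(a\cdot\xi)&L(Y(T))\end{pmatrix}.
\]
This matrix and its lower right corner are invertible. Hence the Schur
complement of that corner is invertible, with inverse $G$. In particular $G$
is invertible.

Put $Z=L(y)^{-1}\iota G^{-1}$, so that $\iota^*Z=1$ and
$L(y)Z=\iota G^{-1}$. By the second row of the latter equation and by
(\ref{eq:pert}), the second component of $Z$ is
\[
L(Y(T))^{-1}(\iota\otimes1)(a\cdot\xi)
=(ZG\otimes1)(1-(aG)\cdot T)^{-1}(a\cdot\xi)=(Z\otimes1)v_c .
\]
The first row now reads $a_0-a\cdot\alpha-(a\cdot\xi^*)v_c=G^{-1}$. After
multiplication by $G$ on the left, this says that
$GL=1+\eta_\mu(c)-c\cdot X$.

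It remains to see that $r_\mu(c)<1$. From $Z=1\oplus(Z\otimes1)v_c$ we find
that $D=Z^*Z$ satisfies $D=1+\Phi_c(D)$. By Remark 3.1, $\Phi_c$ has spectral
radius less than $1$. The same argument for the pencil $L^*$ gives this
conclusion for the $k$-tuple $G^*a^*$, which is similar to $a^*G^*=c^*$.
{\bf QED}

\newsec{4}{A coupling on the free product space}

In this section we use the notations of Theorem 4. The triple of $\mu_j$ is
denoted by $(\alpha^j,\xi^j,T^j)$, and it acts on the separable space
$\cH_j$.

\gap
{\bf 4.1 Remark} {\em (the two sums).} $1^o$ Put $\cH=\bigoplus_j\cH_j$,
$\alpha=\sum_j\alpha^j$, $\xi=\bigoplus_j\xi^j$ and $T=\bigoplus_jT^j$. The
Boolean product space is $\bC\Omega\oplus\cH\oplus\bC$, where $x^{\mu_j}$ acts
on $\bC\Omega\oplus\cH_j$ and is extended by zero. The last summand $\bC$
reflects the non-unital nature of Boolean independence; it does not affect
the norm of a polynomial without constant term. The Boolean sum $b$ is thus
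the tuple (\ref{eq:x}) built from $(\alpha,\xi,T)$, plus a zero summand.

By Remark 2.3, the triple of $\rho$ is $(\alpha,\xi,T|\cK)$, where $\cK$ is
the closed span of the $P(T)\xi_i$. The coordinate map $\cK\to\cH_j$
intertwines $T|\cK$ with $T^j$ and has dense range. Its polar decomposition
shows that $T^j$ is unitarily equivalent to a direct summand of $T|\cK$.
Consequently
\begin{equation} \label{eq:J}
J^\rho\approx0\oplus T^1\oplus\cdots\oplus T^p,\qquad
x^\rho\preceq b\preceq x^\rho\oplus J^\rho .
\end{equation}

$2^o$ The free product space $\cE$ is the direct sum of $\bC\Omega$ and of
the spaces $\cH_{j_1}\otimes\cdots\otimes\cH_{j_n}$ in which neighbouring
indices are distinct. We grade it by the length $n$. Let $\cE_j$ be the sum
of those spaces with $j_1=j$, and let $Q_j$ be the projection onto $\cE_j$.
For $h\in\cH_j$ put $\ell_j(h)\zeta=h\otimes(1-Q_j)\zeta$. The operator
$x_i^{\mu_j}$ acts on $\cE$ as
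\[
\alpha_i^j(1-Q_j)+\ell_j(\xi_i^j)+\ell_j(\xi_i^j)^*+(T_i^j\otimes1)Q_j .
\]
Hence the free sum is
\[
s_i=\alpha_i-\sum_j\alpha_i^jQ_j+C_i+C_i^*+A_i,\quad
C_i=\sum_j\ell_j(\xi_i^j),\quad A_i=\sum_j(T_i^j\otimes1)Q_j .
\]

\gap
{\bf 4.2 Lemma.} Suppose that $W:\cK\to B(\cE)$ satisfies the hypotheses of
Lemma 2.5, for the triple of $\rho$ and the above $A$. Suppose also that
every $T^j$ is unitarily equivalent to a direct summand of $A|\cE_0$. Put
$y_i'=\alpha_i+W(\xi_i)+W(\xi_i)^*+A_i$. Then $y'\approx\hy^\rho$, its vacuum
distribution is $\bB(\rho)$, and
\[
\|s_i-y_i'\|\leq m_i+2\|C_i-W(\xi_i)\| .
\]

{\bf Proof.} Since $W(h)$ increases lengths, $\Omega\in\cE_0$; also
$A_i\Omega=0$. By Lemma 2.5, $\Omega$ is therefore the vacuum of a summand
$Y_\rho(0)=y^\rho$ of $y'$. The tuple $A$ is a direct sum of copies of $0$ and
of the $T^j$, and each of these occurs in $A|\cE_0$. So
$A|\cE_0\approx J^\rho$ by (\ref{eq:J}), and $y'\approx Y_\rho(J^\rho)$. The
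estimate holds because the $Q_j$ are mutually orthogonal. {\bf QED}

\gap
{\bf 4.3 Proof of Theorem 4.} $1^o$ Here $\cK$ consists of the vectors
${\bf h}=h\oplus\cdots\oplus h$ with $h\in\cH_1$. Put
$C({\bf h})=\sum_j\ell_j(h)$. Then
\[
C({\bf h})^*C({\bf h}')=\langle h',h\rangle\sum_j(1-Q_j)
=\langle{\bf h}',{\bf h}\rangle\,\Gamma^2,\qquad
\Gamma=\Pi+\sqrt{1-1/p}\ (1-\Pi).
\]
So $W({\bf h})=C({\bf h})\Gamma^{-1}$ satisfies the hypotheses of Lemma 2.5.
The space $\cE_0$ contains the vectors of length one in $\cH\ominus\cK$, and
there $A$ acts as $p-1\geq1$ copies of $T^1$. Lemma 4.2 applies, and
\[
\|C_i-W(\xi_i)\|=\|W(\xi_i)(\Gamma-1)\|
\leq\sqrt p\,\sigma_i\,(1-\sqrt{1-1/p}\,)=(\sqrt p-\sqrt{p-1}\,)\sigma_i .
\]

For optimality, let $\mu_1$ be the distribution of
$(m_i+\sigma_i\varepsilon)_i$, where $\varepsilon$ is a symmetric $\pm1$
variable. Its triple is $(m,\sigma,m)$, on $\bC$. A sum of $p$ free copies of
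$\varepsilon$ is the adjacency operator of the $p$-regular tree, of norm
$2\sqrt{p-1}$ (cf.\ \cite{Ke59}). Thus $\|s_i-pm_i\|=2\sqrt{p-1}\,\sigma_i$.
On the other hand
\[
y_i^\rho-pm_i=m_i(1-\Pi)+\sqrt p\,\sigma_i(\ell+\ell^*),
\]
where $\ell$ is the unilateral shift. The essential norm of this operator is
$m_i+2\sqrt p\,\sigma_i$. By the triangle inequality, no tuple
$y'\approx\hy^\rho$ satisfies a smaller bound than the stated one.

$2^o$ In the following construction $j$ runs over the indices with
$\cH_j\neq\{0\}$. Let $\cN_j$ be the closed span of the tensors in
$\cE_j^\perp$ whose length $n\geq1$ is congruent to $j$ modulo $p$. The
$\cN_j$ are mutually orthogonal. Since there are at least two indices,
$\cN_j$ contains unit vectors of each such length.

Choose an orthonormal basis $e_1,e_2,\ldots$ of $\cE_j\oplus\cN_j$ made of
homogeneous vectors. Send $e_r$ to a homogeneous unit vector of $\cN_j$ of
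length $n_r$, where $p<n_1<n_2<\cdots$ and $n_r$ exceeds the length of $e_r$.
Extend this map by the identity on $(\cE_j\oplus\cN_j)^\perp$. We obtain an
isometry $\theta_j:\cE\to\cE_j^\perp$ which does not decrease lengths. Its
range is orthogonal to any unit vector $f_j\in\cN_j$ of length $j$.

For $h=\bigoplus_jh_j\in\cK$ put $W(h)=\sum_j\ell_j(h_j)\theta_j$. The
hypotheses of Lemma 2.5 hold. The space $\cE_0$ contains $\cH_j\otimes f_j$,
on which $A$ acts as $T^j$, so Lemma 4.2 applies. The operator
$1-Q_j-\theta_j$ has norm at most $2$ and vanishes on
$(\cE_j\oplus\cN_j)^\perp$. Writing $Q_j'$ for the projection onto $\cN_j$, we
get
\begin{align*}
\|(C_i-W(\xi_i))\zeta\|^2
&=\sum_j\|\xi_i^j\|^2\,\|(1-Q_j-\theta_j)\zeta\|^2\\
&\leq4\sigma_i^2\sum_j\bigl(\|Q_j\zeta\|^2+\|Q_j'\zeta\|^2\bigr)
\leq8\sigma_i^2\|\zeta\|^2 .
\end{align*}
Since $2\sqrt8<6$, the proof is complete. {\bf QED}

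\gap
{\bf 4.4 Remark.} Suppose that at most one $\cH_j$ is non-zero (this includes
$p=1$). Then $\|\xi_i\|=\sigma_i$, and $s_i$ is within $m_i+\sigma_i$ of
$\alpha_i+J_i^\rho$. Also $\hy_i^\rho$ is within $2\sigma_i$ of
$\alpha_i+\Lambda(T_i)\otimes1+\Pi\otimes J_i^\rho$. The two approximating
tuples have the same norms, and both have the point mass at $\alpha$ as
distribution. This will replace Theorem 4 for such degenerate rows.

\newsec{5}{Proofs of Theorems 1 and 1'}

In 5.1--5.4 we fix a bounded infinitesimal array with jump tuple $u$, and a
distribution $\mu\in\cD_c(k)$. We let $\rho_N$ be the Boolean convolution of
the $N$th row, and $(\alpha_N,\xi_N,T_N)$ its triple.

\gap
{\bf 5.1 Lemma.} We have $\rho_N\to\mu$ in moments if and only if the
distributions of the $s_N$ converge in moments to $\bB(\mu)$. In this case the
tuples $s_N$, $b_N$, $\hy^{\rho_N}$ are bounded in norm, and
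$\|P(s_N)\|-\|P(\hy^{\rho_N})\|\to0$ for every $P$.

\gap
{\bf Proof.} The means $\alpha_{N,i}$ and the variances $\|\xi_{N,i}\|^2$ are
the same for the two convolutions, so either hypothesis makes them bounded.
The $T_N$ are bounded by (\ref{eq:J}). Hence $b_N$ and $\hy^{\rho_N}$ are
bounded. The errors in Theorem 4.$2^o$ and in Remark 4.4 tend to zero, because
the array is infinitesimal. It follows that $s_N$ is bounded, and that the
norms and the expectations of $P(s_N)$ and $P(\hy^{\rho_N})$ differ by $o(1)$.
Finally, $\bB(\rho_N)\to\bB(\mu)$ is equivalent to $\rho_N\to\mu$, since by
(\ref{eq:B}) both mean coefficientwise convergence of the $\eta$-series.
{\bf QED}

\gap
{\bf 5.2 Remark.} From now on we assume that $\rho_N\to\mu$. By
infinitesimality, $x^{\mu_{N,j}}-J^{\mu_{N,j}}\to0$ in norm, uniformly in $j$.
Together with (\ref{eq:J}) and Lemma 2.7, this gives
\begin{equation} \label{eq:uJ}
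u\approx[J^{\rho_N}],\qquad
\|P(J^\mu)\|\leq\liminf_N\max_j\|P(x^{\mu_{N,j}})\|\leq\|P(u)\| .
\end{equation}

\gap
{\bf 5.3 Proposition.} $[s_N]\approx Y_\mu(u)$.

\gap
{\bf Proof.} By Lemma 5.1 we may replace $[s_N]$ by $[\hy^{\rho_N}]$. We have
$\hy^\mu\preceq[\hy^{\rho_N}]$ by Lemma 2.7, and $\hy^\mu\preceq Y_\mu(u)$ by
(\ref{eq:uJ}). So a pencil which is invertible at either of the two tuples
has the form given in Theorem 3. In view of Lemma 2.1 and of the last
statement of Theorem 3, it suffices to fix $c\in\cU_\mu$, to put
$L=1+\eta_\mu(c)-c\cdot X$, and to prove that
\[
L(\hy^{\rho_N})\mbox{ is uniformly invertible}\ \Longleftrightarrow\
1-c\cdot T_N\mbox{ is uniformly invertible}.
\]

``$\Rightarrow$'' Both $L(y^{\rho_N})$ and $L(Y_{\rho_N}(T_N))$ are uniformly
invertible. The distributions of the $y^{\rho_N}$ converge to that of $y^\mu$.
By (\ref{eq:approx}) and Lemma 3.3, the matrices
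$G_N=\iota^*L(y^{\rho_N})^{-1}\iota$ therefore converge to $1$. Lemma 3.2 shows
that $1-(G_Nc)\cdot T_N$ is uniformly invertible. Hence so is $1-c\cdot T_N$.

``$\Leftarrow$'' Let $v_{N,c}$ and $\Phi_{N,c}$ be the objects (\ref{eq:v})
for $\rho_N$; the $v_{N,c}$ are bounded. If $(1-c\cdot T_N)^{-1}$ is replaced
by a fixed matrix polynomial in $T_N$, then the entries of
$\eta_{\rho_N}(c)$ and of $\Phi_{N,c}(D)$ become fixed linear combinations of
coefficients of $\eta_{\rho_N}$, and these converge. So (\ref{eq:approx})
gives
\[
\eta_{\rho_N}(c)\to\eta_\mu(c),\qquad\Phi_{N,c}\to\Phi_c,\qquad
\Phi_{N,c^*}\to\Phi_{c^*}.
\]
Choose $n$ such that $\Phi_c^n(1)$ and $\Phi_{c^*}^n(1)$ have norm less than
$1/4$. For large $N$, the operators $\ell(v_{N,c})^n$ and $\ell(v_{N,c^*})^n$
then have norm less than $1/2$. Thus all three factors in (\ref{eq:fact}),
written for $\rho_N$, are uniformly invertible. In other words the pencils
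$L_N=1+\eta_{\rho_N}(c)-c\cdot X$ are uniformly invertible at $y^{\rho_N}$, and
their inverses have expectation $1$. By Lemma 3.2 they are uniformly
invertible at $\hy^{\rho_N}$. Since $L_N-L$ is a constant matrix which tends
to zero, the same holds for $L$. {\bf QED}

\gap
{\bf 5.4 Proposition.} $[b_N]\approx x^\mu\oplus u$.

\gap
{\bf Proof.} We have $x^\mu\preceq[b_N]$, by (\ref{eq:J}) and Lemma 2.7. If in
the matrix of $b_N$ we replace the vectors $\xi^j_i$ of one summand by zero,
we obtain a tuple which has $J^{\mu_{N,j}}$ as a direct summand. This change
tends to zero in norm, uniformly in $j$. Hence $u\preceq[b_N]$.

Conversely, let $L=a_0-a\cdot X$ be invertible at $x^\mu\oplus u$, and let
$(\alpha,\xi,T)$ be the triple of $\mu$. By (\ref{eq:uJ}), $L(T)$ is invertible
and $L(J^{\rho_N})$ is uniformly invertible. The Schur complement of $L(T_N)$
in $L(x^{\rho_N})$ is
\[
a_0-a\cdot\alpha_N-(a\cdot\xi_N^*)L(T_N)^{-1}(a\cdot\xi_N).
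\]
By (\ref{eq:approx}) it converges to the Schur complement of $L(T)$ in
$L(x^\mu)$, which is invertible. So $L(x^{\rho_N}\oplus J^{\rho_N})$ is
uniformly invertible. By (\ref{eq:J}), $L$ is invertible at $[b_N]$, and
Lemma 2.1 concludes the proof. {\bf QED}

\gap
{\bf 5.5 Lemma.} Let $\mu,\lambda\in\cD_c(k)$, and for $N\geq2$ put
\[
\mu_N=(1-N^{-2})\,\mu^{\uplus1/N}+N^{-2}\lambda .
\]
The array whose $N$th row consists of $N$ copies of $\mu_N$ is bounded and
infinitesimal, its jump tuple is $J^\mu\oplus x^\lambda$, and
$\mu_N^{\uplus N}\to\mu$.

\gap
{\bf Proof.} Coefficientwise we have $M_{\mu_N}=N^{-1}\eta_\mu+O(N^{-2})$.
This gives infinitesimality, and also $N\eta_{\mu_N}\to\eta_\mu$. The GNS
representation of a proper convex combination of two states is contained in
the direct sum of their GNS representations, and contains each of them. So
$x^{\mu_N}\approx x^{\mu^{\uplus1/N}}\oplus x^\lambda$, and the first summand
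tends to $J^\mu$ in norm. {\bf QED}

\gap
{\bf 5.6 Proof of Theorem 1.} The two hypotheses are equivalent by Lemma 5.1.
The equalities in (\ref{eq:free}) and (\ref{eq:bool}) are Propositions 5.3 and
5.4. They also apply to every subsequence of the rows, and the jump tuple $u'$
of a subsequence satisfies $J^\mu\preceq u'$ by (\ref{eq:uJ}). This gives the
two lower bounds, and proves $1^o$. Part $3^o$ is an immediate consequence.

By $1^o$, $s_N\to\hy^\mu$ strongly if and only if $Y_\mu(u)\preceq\hy^\mu$. By
Lemma 2.1 and Theorem 3, this is the condition stated in $2^o$.

For $4^o$, let $J^\mu\preceq w$. The separable algebra $C^*(w)$ has a faithful
state, and the distribution $\lambda$ of $w$ in that state has
$x^\lambda\approx w$. The array of Lemma 5.5 then has jump tuple
$J^\mu\oplus w\approx w$. {\bf QED}

\gap
{\bf 5.7 Proof of Theorem 1'.} By (\ref{eq:BP}), each of the three statements
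implies that $\mu_N^{\uplus p_N}\to\mu$. So the means and variances of $\mu_N$
are $O(1/p_N)$. Each statement also implies that the $x^{\mu_N}$ are bounded.
Indeed, in the notation of Remark 4.1, the compressions of $b_N(1)$ and
$s_N(1)$ to $\cH_1$ are $T^1$ and $T^1+(p_N-1)\alpha^1$.

Thus, for each $t>0$, Theorem 1 applies to the rows made of
$\lfloor tp_N\rfloor$ copies of $\mu_N$. The limit is $\mu^{\uplus t}$, while
$u=[x^{\mu_N}]$ and $J^{\mu^{\uplus t}}=J^\mu$ do not depend on $t$. By
(\ref{eq:uJ}), statement (3) now means that $u\preceq J^\mu$. This implies (1)
and (2), by Theorem 1.$1^o$.

If (2) holds, then $u\preceq x^{\mu^{\uplus t}}\oplus J^\mu$ for every $t$. As
$t\to0$ we have $x^{\mu^{\uplus t}}\to J^\mu$ in norm, so $u\preceq J^\mu$. If
(1) holds, then $Y_{\mu^{\uplus t}}(u)\preceq Y_{\mu^{\uplus t}}(J^\mu)$ for
every $t$. Letting $t\to0$ gives
\[
\Lambda(T)\otimes1+\Pi\otimes u\ \preceq\
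\Lambda(T)\otimes1+\Pi\otimes J^\mu\ \approx\ J^\mu ,
\]
and $u$ is a direct summand of the left-hand side.

It remains to prove joint convergence, assuming $u\approx J^\mu$. Fix
$0=t_0<\cdots<t_m$ and put $I_l=(t_{l-1},t_l]$. For a $k$-tuple $w$, let
$w^{[l]}$ be the $km$-tuple which has $w$ as its $l$th group of components and
zeros elsewhere. The increments of the two walks over $I_1,\ldots,I_m$ are the
row sums of an array in $\cD_c(km)$, whose $N$th row has
$\lfloor t_lp_N\rfloor-\lfloor t_{l-1}p_N\rfloor$ copies of the distribution
of $(x^{\mu_N})^{[l]}$ for each $l$. Its Boolean limit $\mu'$ has as
$\eta$-series the sum of the $|I_l|\eta_\mu$, each written in its own group of
variables. The triple of $\mu'$ acts on $\cH^{\oplus m}$, and
\[
J^{\mu'}\approx\bigoplus_l(J^\mu)^{[l]}\approx\bigoplus_lu^{[l]} .
\]
The right-hand side is the jump tuple of the new array. By Theorem 1 the
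increments converge strongly to $\hy^{\mu'}$ and $\hx^{\mu'}$. These have the
distributions and the norms of the increments of the L\'evy processes, by the
argument of Remark 2.6 with
$W(h_1\oplus\cdots\oplus h_m)=\ell(\sum_l|I_l|^{-1/2}1_{I_l}\otimes h_l)$.
{\bf QED}

\gap
{\bf 5.8 Remark.} We record three complements to Theorems 1 and 1'.

$1^o$ {\em The tracial case.} If the summands are tracial, then the vacuum
state on their reduced free product is a faithful trace. So the norms of a
free sum are those of the GNS tuple of its distribution. The same is true of
the limit: if $\nu=\bB(\mu)$ is tracial, then $\hy^\mu\approx x^\nu$. To see
this, put $\nu_N=\bB(\mu^{\uplus1/N})$. This distribution is tracial, because
$R_{\nu_N}=R_\nu/N$ and traciality amounts to cyclic invariance of the
coefficients of the $R$-transform. The rows made of $N$ copies of $\nu_N$ form
a bounded infinitesimal array with $s_N\approx x^\nu$. So (\ref{eq:free})
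gives $\hy^\mu\preceq x^\nu$, while $x^\nu$ is a direct summand of $y^\mu$.

$2^o$ {\em One variable.} For $k=1$, the relation $Y_\mu(u)\preceq\hy^\mu$ is
an inclusion of spectra. It is enough to test it on the pencils $a_0-X$ with
$a_0\in\bR$, and in Theorem 3 these correspond to real scalars $c\neq0$.
Writing $c=1/\lambda$, we see that the free sums converge strongly to
$\hy^\mu$ if and only if
\[
\|(\lambda-T)^{-1}\xi\|\geq1\qquad
\mbox{for all }\lambda\in\mathrm{spec}(u)\setminus\mathrm{spec}(J^\mu).
\]

$3^o$ {\em The critical time.} Suppose that the $x^{\mu_N}$ are bounded and
that $\mu_N^{\uplus p_N}\to\mu$. Since $r_{\mu^{\uplus t}}=t\,r_\mu$, Theorem 1
shows that $s_N(t)\to\hy^{\mu^{\uplus t}}$ strongly exactly when
\[
t\geq\sup\{\,1/r_\mu(c)\mid c\in\dom(\eta_\mu),\ 1-c\cdot u
\mbox{ is not invertible}\,\},
\]
with the conventions $\sup\emptyset=0$ and $1/0=\infty$.

\newsec{6}{Proof of Theorem 2, and counterexamples}

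{\bf 6.1 Remark} {\em (review of the $OH$ norm).} For any $k$ operators
$w_1,\ldots,w_k$ on a Hilbert space put
$\|w\|_\oh=\|\sum_iw_i\otimes\overline{w_i}\|^{1/2}$, and note that
$\|\overline w\|_\oh=\|w\|_\oh$. Haagerup's Cauchy--Schwarz inequality (see
\cite{P03}, Chapter 7) states that
\begin{equation} \label{eq:CS}
\Bigl\|\sum_iw_i\otimes w_i'\Bigr\|\leq\|w\|_\oh\,\|w'\|_\oh .
\end{equation}
For $c\in M_d(\bC)^k$, consider the maps $\Psi_c(D)=\sum_ic_i^*Dc_i$ and
$\Psi_{c^*}(D)=\sum_ic_iDc_i^*$. They are adjoint to each other for the
Hilbert--Schmidt inner product, and the second is represented by the matrix
$\sum_ic_i\otimes\overline{c_i}$. So they have the same spectral radius, and
both have norm $\|c\|_\oh^2$ as operators on this Hilbert space.

\gap
{\bf 6.2 Lemma.} The spectral radius of $\Psi_c$ is less than $1$ if and only
if $c$ is similar to some $c'$ with $\|c'\|_\oh<1$.

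\gap
{\bf Proof.} The ``if'' part follows from Remark 6.1, since the spectral
radius is invariant under similarity. Conversely, Remark 3.1 provides
$\kappa<1$ and positive invertible $A,B$ with $\Psi_c(A)\leq\kappa A$ and
$\Psi_{c^*}(B)\leq\kappa B$. Let $g$ be the positive square root of
$B^{-1/2}(B^{1/2}AB^{1/2})^{1/2}B^{-1/2}$. Then $g^2Bg^2=A$, so we can put
$D=gBg=g^{-1}Ag^{-1}$. For $c'=gcg^{-1}$ we have both
$\Psi_{c'}(D)\leq\kappa D$ and $\Psi_{c'^*}(D)\leq\kappa D$. The positive map
$\Psi_{c'^*}\Psi_{c'}$ thus has spectral radius at most $\kappa^2$. This
spectral radius is the square of the Hilbert space norm of $\Psi_{c'}$. Hence
$\|c'\|_\oh^2\leq\kappa$. {\bf QED}

\gap
{\bf 6.3 Proof of Theorem 2.} We check the condition of Theorem 1.$2^o$. The
invertibility of $1-c\cdot u$ is not affected by a similarity of $c$.

$1^o$ Here $\cH=\bC^k$, the $\xi_i$ form an orthonormal basis, and $T=0$. So
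$\Phi_c=\Psi_c$. By Lemma 6.2, $\cU_\mu$ consists of those $c$ which are
similar to some $c'$ with $\|c'\|_\oh<1$. If $\|u\|_\oh\leq1$, then
(\ref{eq:CS}) gives $\|c'\cdot u\|<1$, and the condition holds.

Suppose that $\|u\|_\oh>1$. Approximating vectors by finite sums of elementary
tensors, we find a compression $w$ of $u$ to a finite-dimensional subspace
with $\|w\|_\oh>1$. The operator $\overline w\cdot u$ is selfadjoint, and has
$\overline w\cdot w$ as a compression. It therefore has a spectral value
$\lambda$ with $|\lambda|\geq\|w\|_\oh^2$. Then $c=\overline w/\lambda$
satisfies $\|c\|_\oh\leq1/\|w\|_\oh<1$, so $c\in\cU_\mu$, but $1-c\cdot u$ is
not invertible.

$2^o$ Let $c\in\cU_\mu$. Take $D$ with $\Phi_c(D)\leq\kappa D$, $\kappa<1$, as
in Remark 3.1. After replacing $c$ by $D^{1/2}cD^{-1/2}$ we have $\|v_c\|<1$.
Put $\gamma=\|\sum_ic_i^*c_i\|^{1/2}$. Writing $c\cdot u$ as the product of a
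row and a column gives $\|c\cdot u\|\leq\gamma/2$. Since $T\preceq u$, we also
have $\|c\cdot T\|\leq\gamma/2$. The covariance matrix of $\mu$ is
$[\langle\xi_j,\xi_i\rangle]$, so the hypothesis gives
\[
(c\cdot\xi)^*(c\cdot\xi)=\sum_{i,j}\langle\xi_j,\xi_i\rangle\,c_i^*c_j
\geq\sum_ic_i^*c_i .
\]
Therefore
\[
\gamma\leq\|c\cdot\xi\|=\|(1-c\cdot T)v_c\|<1+\gamma/2 .
\]
Thus $\gamma<2$ and $\|c\cdot u\|<1$, as required.

For optimality, let $R>1/2$. Let $\mu$ have the triple on $\bC^k$ in which
$\alpha=0$, the $\xi_i$ form an orthonormal basis, $T_1=R\,\xi_1\xi_1^*$, and
$T_i=0$ for $i>1$. Apply Lemma 5.5 with $\lambda$ the point mass at
$(-R,0,\ldots,0)$. The covariance matrix is the identity, and
$\|\sum_iu_i^2\|=R^2$. For the scalars $c=(-1/R,0,\ldots,0)$ we have
$v_c=-\xi_1/(2R)$, so $c\in\cU_\mu$. But $1-c\cdot u$ is not invertible.
{\bf QED}

\gap
{\bf 6.4 Example} {\em (at a single time, neither implication holds).} Let
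$\mu$ be as in Theorem 2.$1^o$. In terms of matrix units on $\bC^{k+1}$ we have
$x_i^\mu=\alpha_ie_{00}+e_{0i}+e_{i0}$, and $J^\mu=0$. We use the identically
distributed arrays of Lemma 5.5.

(a) Take $\alpha=0$, and let $\lambda$ be the point mass at
$(1/2,0,\ldots,0)$. Then $\|u\|_\oh=1/2$, so $s_N\to\hy^\mu$ strongly. The
polynomial $X_1^3-X_1$ vanishes at $\hx^\mu$ but not at $u$. Hence $b_N$ does
not converge strongly to $\hx^\mu$.

(b) Take $\lambda=\mu$. Then $u\approx\hx^\mu$, so $b_N\to\hx^\mu$ strongly. If
$k\geq2$, take $\alpha=0$. The operator
$\sum_ix_i^\mu\otimes\overline{x_i^\mu}$ sends $e_0\otimes e_0$ to
$\sum_{i=1}^ke_i\otimes e_i$, so $\|u\|_\oh^2\geq\sqrt k>1$. If $k=1$, take
$\alpha\neq0$; then $\|u\|_\oh=\|x^\mu\|>1$. In both cases $s_N$ does not
converge strongly to $\hy^\mu$.

\gap
{\bf 6.5 Remark.} Theorem 1 also identifies the limits $\mu$ for which strong
convergence of the Boolean sums always implies that of the free sums. The
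extreme case is $u\approx\hx^\mu$, and the Schur complement of $1-c\cdot T$ in
$1-c\cdot x^\mu$ is $1-\eta_\mu(c)$. So the implication holds for all arrays
if and only if $1-\eta_\mu(c)$ is invertible for every $c\in\cU_\mu$. This is
the case, for instance, when $C^*(x^\mu)$ contains no non-zero compact
operator. Indeed, $x^\mu-J^\mu$ has finite rank, so passing to the Calkin
algebra then gives $x^\mu\preceq J^\mu$.

\end{document}
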